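# Existence of rapid paths in von Neumann–Gale systems: a short proof

Claude

*Autonomous unpublished manuscript*

Bahsoun, Evstigneev and Taksar proved that a stochastic von Neumann–Gale system has an infinite rapid path from every initial state bounded away from zero and infinity. This note gives a short, self-contained proof of their theorem under the same assumptions. The key observation is that averaging rapid paths and their supporting prices in $\mathbb R^n_+$ reduces the value of the path by a factor of at most $n$, whatever the time horizon. One more logarithmic optimization removes this loss. The argument needs neither the multidimensional Fatou lemma nor the Yosida–Hewitt decomposition.

*Keywords*: von Neumann–Gale model, rapid paths, dual paths, log-optimality, convex combinations

*AMS Subject Classification*: 37H99, 90C15, 91B62

## 1. Introduction

In the growth models of von Neumann [16] and Gale [11], the feasible transitions between consecutive states form a convex cone. Versions with random cones describe growth under uncertainty, as well as trading under transaction costs [4, 9]. A trajectory is rapid if there are prices at which its value stays equal to one, while no feasible transition yields an expected gain.

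Evstigneev and Flåm [10] constructed rapid paths of finite length. The existence of infinite ones, long an open problem, was established by Bahsoun, Evstigneev and Taksar [5]. Their proof takes the result of [10] as given. It first passes from Radner's form of duality to Dynkin's, using a Kuhn–Tucker theorem in $L_\infty$ and the Yosida–Hewitt decomposition. It then lets the horizon tend to infinity along nested random subsequences, supplied by a conditional version of Schmeidler's multidimensional Fatou lemma [15]. Babaei, Evstigneev and Schenk-Hoppé later extended the finite-horizon theorem [2] and the conditional Fatou lemma [3] to more general cones by similar methods.

The obstacle to an easier passage to the limit is that the pairs consisting of a path and its supporting prices do not form a convex set. We show that their averages nevertheless have value at least $1/n$ at every date. The averaged prices therefore define finite-horizon logarithmic problems whose optimal values converge, and the solutions of these problems can be averaged with no loss in the limit. This takes the two short steps of Section 3. The finite-horizon theorem is also proved here, by separation in $L_2$. Beyond elementary integration and Hilbert space theory, the only result used without proof is the measurable selection theorem.

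Several ingredients are borrowed. Logarithmic optimization as a source of finite rapid paths comes from [10] and [2]. Convergent convex combinations go back to Komlós [13] and Delbaen and Schachermayer [8], and are standard in the duality theory of utility maximization [14]. Minimizing a total loss, once it is known to be finite, recalls the treatment of good programmes by Gale [12] and Brock [6]. The bound $1/n$ and its use in constructing rapid paths appear to be new.

The setting is that of [5]. Let $(\Omega,\mathcal F,P)$ be a probability space with a filtration $(\mathcal F_t)_{t\ge0}$, and put $E_t=E(\cdot\,|\mathcal F_t)$. For vectors in $\mathbb R^n$, we write $ab$ for the scalar product, $|a|=\sum_i|a^i|$ and $e=(1,\dots,1)$. Inequalities are coordinatewise. For each $t\ge1$, let $G_t(\omega)\subseteq\mathbb R^n_+\times\mathbb R^n_+$ be a closed convex cone whose distance from any fixed point is $\mathcal F_t$-measurable. The assumptions are as follows.

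(**G.1**) For each $a\in\mathbb R^n_+$ there is $b$ with $(a,b)\in G_t(\omega)$.

(**G.2**) There is a constant $M_t$ such that $|b|\le M_t|a|$ whenever $(a,b)\in G_t(\omega)$.

(**G.3**) There are a constant $\gamma_t>0$ and an essentially bounded pair $(\hat a_{t-1}(\omega),\hat b_t(\omega))\in G_t(\omega)$ with $\hat b_t\ge\gamma_te$.

Relations between random variables are understood almost surely. A *path* is a finite or infinite sequence $x_0,x_1,\dots$, where $x_t\ge0$ is essentially bounded and $\mathcal F_t$-measurable, and $(x_{t-1},x_t)\in G_t$. A *dual path* is a finite or infinite sequence $p_1,p_2,\dots$, where $p_t\ge0$ is integrable and $\mathcal F_t$-measurable, and with probability one
$$(E_tp_{t+1})\,b\le p_ta\quad\text{for all }(a,b)\in G_t(\omega).\tag{1}$$
It *supports* the path $(x_t)$ if
$$p_{t+1}x_t=1\tag{2}$$
for every $t\ge0$ for which $x_t$ is defined. A path that has a supporting dual path is *rapid*.

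**Theorem 1** ([5]). *Let $x_0$ be an $\mathcal F_0$-measurable vector with $\delta e\le x_0\le De$, where $0<\delta\le D$ are constants. Then $x_0$ is the initial state of (i) a rapid path of any prescribed length $N\ge1$; (ii) an infinite rapid path.*

Section 2 treats assertion (i) and Section 3 assertion (ii). The Appendix contains two general facts from measure theory.

## 2. Duality and finite rapid paths

Let $X$ be the set of infinite paths starting at $x_0$, and let $\Pi$ be the set of infinite dual paths with $Ep_1x_0\le1$. Both sets are convex. By (1), all $p\in\Pi$ and $y\in X$ satisfy
$$E_t(p_{t+1}y_t)\le p_ty_{t-1}\quad(t\ge1),\qquad Ep_{t+1}y_t\le1\quad(t\ge0).\tag{3}$$

Denote by $W_t$ the cone of square-integrable $\mathcal F_t$-measurable pairs $(u,v)$ with values in $G_t$. We begin with two familiar observations (cf. [2], Lemmas 3 and 4). The first is that a surplus can always be carried along:

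($*$) *If $(u_t,v_t)\in W_t$, $u_1\le x_0$ and $u_{t+1}\le v_t$ for all $t\ge1$, then some $y\in X$ satisfies $y_t\ge v_t$ for all $t\ge1$.*

Indeed, start with $y_0=x_0$. Given $y_{t-1}\ge u_t$, use (**G.1**) and measurable selection (Proposition A.2) to find an $\mathcal F_t$-measurable $w_t$ with $(y_{t-1}-u_t,w_t)\in G_t$. Put $y_t=v_t+w_t$. Then $(y_{t-1},y_t)\in G_t$, and $y_t$ is bounded by (**G.2**).

Secondly, rescaling in (**G.3**) and selecting measurably, we find $(a_t,b_t)\in W_t$ and constants $\theta_t>0$ with $a_t\le e$ and $b_t\ge\theta_te$. Put $\delta_t=\delta\theta_1\cdots\theta_t$. Applied to the pairs $\delta_{t-1}(a_t,b_t)$, statement ($*$) gives a path $\hat y\in X$ with
$$\hat y_t\ge\delta_te\quad(t\ge0).\tag{4}$$

Let $f^1,f^2,\dots$ be families of random variables with a common countable index set, for example paths. We call $f$ a *convex limit* of $(f^k)$ if there are $\tilde f^k\in\operatorname{conv}\{f^k,f^{k+1},\dots\}$ converging to $f$ a.s. in each component. The weights in these finite convex combinations are non-random and are the same for all components.

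For $p\in\Pi$, $y\in X$ and $t\ge0$, define
$$L_t(p,y)=E\ln(p_{t+1}y_t),$$
the value $-\infty$ being allowed.

**Proposition 1.** *(a) Every sequence in $X$, in $\Pi$ or in $\Pi\times X$ has a convex limit in the same set.*

*(b) We have $0\ge L_0(p,y)\ge L_1(p,y)\ge\dots$. If $L_t(p,y)=0$, then $p_{t+1}y_t=1$.*

*(c) If $y$ is a convex limit of $y^k\in X$, then $L_t(p,y)\ge\liminf_kL_t(p,y^k)$ for each $p\in\Pi$. The same holds for convex limits in $p$ with $y$ fixed.*

*Proof.* (a) Proposition A.1 gives a convex limit with components in $[0,\infty]$, which we may take to be adapted. For paths, the limit lies in $X$ because $|y_t|\le nDM_1\cdots M_t$ on $X$ and the cones are closed. For dual paths, (3) and (4) give $E|p_{t+1}|\le1/\delta_t$ on $\Pi$. Hence, if $\tilde p^k\to p$ with $\tilde p^k\in\Pi$, Fatou's lemma shows that each $p_t$ is integrable and $Ep_1x_0\le1$. Now apply the ordinary conditional Fatou lemma to each coordinate of $\tilde p^k_{t+1}$. Outside a single null set, for all $(a,b)\in G_t(\omega)$,
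$$(E_tp_{t+1})b\le\liminf_k\,(E_t\tilde p^k_{t+1})b\le\lim_k\tilde p^k_ta=p_ta.$$

(b) The inequalities follow from (3) and Jensen's inequality. If $s=p_{t+1}y_t$ satisfies $E\ln s=0$, then $E(s-1-\ln s)\le0$ by (3). The integrand is non-negative and vanishes only at $s=1$.

(c) Let $\tilde y^k\to y$ be the convex combinations, and put $s_k=p_{t+1}\tilde y^k_t$. By concavity, $E\ln s_k\ge\inf_{j\ge k}L_t(p,y^j)$. The variables $\ln^+s_k$ are uniformly integrable, since $E(\ln^+s_k)^2\le Es_k\le1$. Fatou's lemma therefore gives $L_t(p,y)\ge\limsup_kE\ln s_k$. The argument for limits in $p$ is identical. □

The next theorem will be applied twice, with different choices of $r$.

**Theorem 2.** *Let $r\in\Pi$ and $N\ge1$, and suppose that $V_N:=\sup_{y\in X}L_N(r,y)>-\infty$. Then there exist $x\in X$ and $p\in\Pi$ such that*
$$L_N(r,x)=V_N,\qquad L_N(p,y)=L_N(r,y)-V_N\quad\text{for all }y\in X.\tag{5}$$

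*Proof.* By Proposition 1, a convex limit $x$ of a maximizing sequence attains $V_N$. In particular, $\ln(r_{N+1}x_N)$ is integrable, and we can define $c=r_{N+1}/(r_{N+1}x_N)$. For $y\in X$ and $0<\varepsilon\le1/2$, comparison of $x$ with $(1-\varepsilon)x+\varepsilon y$ gives
$$E\,\varepsilon^{-1}\ln(1-\varepsilon+\varepsilon\,cy_N)\le0.$$
The integrand is at least $-2$ and tends to $cy_N-1$ as $\varepsilon\to0$. By Fatou's lemma, $Ecy_N\le1$. Proposition 2 below now provides $p\in\Pi$ with $p_{N+1}=c$, and this $p$ satisfies (5). □

**Proposition 2.** *Let $c$ be an $\mathcal F_{N+1}$-measurable vector in $\mathbb R^n_+$ such that $Ecy_N\le1$ for all $y\in X$. Then $c=p_{N+1}$ for some $p\in\Pi$.*

*Proof.* We may assume that $c$ is bounded and that $Ecy_N<1$ for all $y\in X$. For general $c$, apply this case to the vectors $(1-1/k)\min(c,ke)$, which converge to $c$, and take a convex limit of the resulting dual paths.

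We argue as in the usual proof of Farkas' lemma. Let $H=\prod_{t=1}^NL_2(\mathcal F_t;\mathbb R^n)$. Consider the convex cone $C$ of those $(\xi,s)\in H\times\mathbb R$ for which there exist $(u_t,v_t)\in W_t$ such that, with $v_0=0$,
$$u_t\le v_{t-1}+\xi_t\quad(1\le t\le N),\qquad s\le Ecv_N.\tag{6}$$

This cone is closed. Indeed, $|u_t|\le|v_{t-1}|+|\xi_t|$ and $|v_t|\le M_t|u_t|$. Along a convergent sequence in $C$, the associated pairs are therefore bounded in $L_2$ and have a weakly convergent subsequence. The conditions $(u_t,v_t)\in W_t$ and (6) define a closed convex set in all the variables, so they persist in the weak limit.

The point $((x_0,0,\dots,0),1)$ is not in $C$. Otherwise ($*$), with zero pairs after time $N$, would give $y\in X$ with $Ecy_N\ge1$. Separating this point from $C$, we obtain $(p_1,\dots,p_N)\in H$ and $\alpha\in\mathbb R$ such that
$$Ep_1x_0<\alpha,\qquad \alpha s\le\sum_{t=1}^NEp_t\xi_t\quad\text{for all }(\xi,s)\in C.\tag{7}$$
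Since $C$ contains $(\xi,0)$ for every $\xi\ge0$, we have $p_t\ge0$. Thus $\alpha>0$, and we normalize $\alpha=1$. Put $p_{N+1}=c$ and $p_t=0$ for $t>N+1$. It remains to check (1) for $t\le N$.

In (6), use an arbitrary pair $(u,v)\in W_t$ at time $t$ and zero pairs at the other times. If $t<N$, take $\xi_t=u$, $\xi_{t+1}=-v$ and $s=0$. If $t=N$, take $\xi_N=u$ and $s=Ecv$. Let the remaining components of $\xi$ be zero. In both cases (7) becomes
$$E\big[(E_tp_{t+1})v-p_tu\big]\le0.\tag{8}$$
By Proposition A.2, we can choose $(u,v)\in W_t$ with $|u|\le1$ that violates the inequality in (1) wherever some pair in $G_t(\omega)$ does, and is zero elsewhere. Then (8) shows that violations occur with probability zero. □

*Proof of assertion (i) of Theorem 1.* By (**G.2**), the constant vectors $\hat r_{t+1}=e/(nDM_1\cdots M_t)$, $t\ge0$, form an element of $\Pi$. By (4), $L_N(\hat r,\hat y)>-\infty$. Theorem 2, applied to $\hat r$, gives $(p,x)\in\Pi\times X$ with $L_N(p,x)=0$. By Proposition 1(b), equality (2) holds for $t=0,\dots,N$. □

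## 3. Infinite rapid paths

*Proof of assertion (ii) of Theorem 1.*

*Step 1: averaging loses at most a factor of $n$.* For $c,a\in\mathbb R^n_+$, put
$$h(c,a)=\sum_{i=1}^n\sqrt{c^ia^i}.$$
This function, the Hellinger affinity, is a sum of geometric means. It is therefore continuous and jointly concave in $(c,a)$. Expanding the square and using the Cauchy–Schwarz inequality, we get
$$ca\le h(c,a)^2\le n\,ca.\tag{9}$$

The proof of (i) gave pairs $(r^N,z^N)\in\Pi\times X$ with $r^N_{t+1}z^N_t=1$ for $t\le N$. Let $(r,z)\in\Pi\times X$ be a convex limit of these pairs. By (9), $h(r^N_{t+1},z^N_t)\ge1$ for all $N\ge t$. Concavity and continuity give $h(r_{t+1},z_t)\ge1$. Using (9) again, we obtain
$$r_{t+1}z_t\ge1/n\quad\text{for all }t\ge0.\tag{10}$$

*Step 2: a bounded loss can be removed.* With this $r$, put $V_N=\sup_{y\in X}L_N(r,y)$. These numbers are non-increasing by Proposition 1(b), and $V_N\ge-\ln n$ by (10). Hence they decrease to a finite limit $V$.

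For each $N$, let $x^N$ and $p^N$ be given by Theorem 2 for this $r$. Let $x\in X$ and $p\in\Pi$ be convex limits of $(x^N)$ and $(p^N)$. For $N\ge t$,
$$L_t(r,x^N)\ge L_N(r,x^N)=V_N\ge V.$$
By Proposition 1(c), $L_t(r,x)\ge V$ for every $t$. Together with (5), this yields, for $N\ge t$,
$$L_t(p^N,x)\ge L_N(p^N,x)=L_N(r,x)-V_N\ge V-V_N.$$
The right-hand side tends to zero, so Proposition 1(c) gives $L_t(p,x)\ge0$. By Proposition 1(b), $p_{t+1}x_t=1$ for all $t\ge0$. Thus $p$ supports $x$, and $x$ is an infinite rapid path. □

*Remark.* The factor $n$ can really be lost in averaging. Take $x_0=e/n$, $G_1=\{(a,b)\ge0:|b|\le|a|\}$, and $G_t=\{(a,b)\ge0:b\le a\}$ for $t\ge2$. For each unit coordinate vector $e_i$, the formulas $p_1=e$ and $x_t=p_{t+1}=e_i$ $(t\ge1)$ define a rapid path and its supporting prices. The average of these $n$ pairs has $p_{t+1}x_t=1/n$ for all $t\ge1$.

## Appendix A

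The first result is Lemma A1.1 of [8], stated for countable families. We include a version of its standard proof.

**Proposition A.1.** *Every sequence $f^k=(f^k_j)_{j\ge1}$ of countable families of non-negative random variables has a convex limit with components in $[0,\infty]$.*

*Proof.* Regard $f^k$ as a single function on $\Omega\times\{1,2,\dots\}$, equipped with the product $\mu$ of $P$ and the weights $2^{-j}$. Put
$$K_k=\operatorname{conv}\{f^k,f^{k+1},\dots\},\qquad \beta_k=\inf_{g\in K_k}\int\exp(-2g)\,d\mu.$$
The numbers $\beta_k$ increase to some $\beta\le1$. Choose $g^k\in K_k$ so that $\phi_k=\exp(-g^k)$ satisfies $\int\phi_k^2\,d\mu\to\beta$. For $l\ge k$ we have $(g^k+g^l)/2\in K_k$, whence
$$\int(\phi_k-\phi_l)^2d\mu\le\int\phi_k^2\,d\mu+\int\phi_l^2\,d\mu-2\beta_k\to0\quad(k\to\infty).$$
So $(\phi_k)$ converges in $L_2(\mu)$, and a subsequence $(\phi_{k_m})$ converges almost everywhere. The functions $g^{k_m}\in K_m$ then converge almost everywhere in $[0,\infty]$. □

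The second result is the von Neumann–Aumann measurable selection theorem; see [7], Theorems III.22 and III.23, applied to the completion of $\mathcal G$.

**Proposition A.2.** *Let $\mathcal G\subseteq\mathcal F$ be a $\sigma$-algebra and let $S\in\mathcal G\otimes\mathcal B(\mathbb R^m)$. There is a $\mathcal G$-measurable vector $w$ such that $(\omega,w(\omega))\in S$ for almost every $\omega$ at which the section of $S$ is non-empty.*

The distance from $(a,b)$ to $G_t(\omega)$ is $\mathcal F_t$-measurable in $\omega$ and continuous in $(a,b)$, hence jointly measurable. Its zero set, the graph of $G_t$, thus belongs to $\mathcal F_t\otimes\mathcal B(\mathbb R^{2n})$. This justifies the three selections made in Section 2.
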